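\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{uexm}{Example}

\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}
\newcommand{\Ss}{\mathbf S}\newcommand{\Hh}{\mathbf H}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}\newcommand{\bk}{\mathbf k}
\newcommand{\sC}{\mathscr C}\newcommand{\sP}{\mathscr P}\newcommand{\sX}{\mathscr X}
\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\ka}{\kappa}\newcommand{\La}{\Lambda}\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}\newcommand{\de}{\delta}\newcommand{\ga}{\gamma}
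\newcommand{\sig}{\sigma}\newcommand{\Om}{\Omega}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Spaces of curves on surfaces of constant curvature]{Homotopy type of spaces of curves with constrained curvature on surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an open interval and two unit vectors tangent to a complete surface of constant curvature. We compute the homotopy type of the space of curves which join the two vectors and have curvature in that interval. Saldanha and Z\"uhlke did this for flat surfaces, and all the cases left open in nonzero curvature are settled here. On the round sphere one obtains wedges of $\Om\Ss^3$ with spheres, whose number and dimensions are given by explicit formulas. In the hyperbolic plane, every component is contractible or has the homotopy type of a sphere. This proves conjectures of Saldanha and Z\"uhlke in both geometries.
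\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be the sphere $\Ss^2$ or the hyperbolic plane $\Hh^2$, and let $K=\pm1$ be its curvature. Write $\sn,\cs$ for $\sin,\cos$ if $K=1$ and for $\sinh,\cosh$ if $K=-1$. In the algebra with basis $1,\bi,\bj,\bk=\bi\bj=-\bj\bi$, where $\bi^2=-K$ and $\bj^2=-1$, consider the group of elements
\[
x_0+x_1\bi+x_2\bj+x_3\bk\qquad\text{with}\qquad x_0^2+x_2^2+K(x_1^2+x_3^2)=1.
\]
Let $G$ be its universal cover, so that $G=\Ss^3$ if $K=1$, and regard the $x_i$ as functions on $G$. The orbit of $\bj$ under conjugation is a model of $S$, and $g\mapsto(g\bj g^{-1},g\bk g^{-1})$ is the universal covering of the unit tangent bundle $UTS$. The unit tangent of a regular curve $\ga\colon[0,1]\to S$ starting at $(\bj,\bk)$ lifts to the path $\Phi$ in $G$ given by
\begin{equation}\label{E:frame}
\Phi(0)=1,\qquad \Phi^{-1}\dot\Phi=\tfrac12|\dot\ga|\,(\bi+\ka_\ga\bj),
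\end{equation}
where $\ka_\ga$ is the geodesic curvature. For $-\infty\le\ka_1<\ka_2\le+\infty$, let $\sC_{\ka_1}^{\ka_2}(g)$ be the space of all such smooth curves with $\ka_1<\ka_\ga<\ka_2$ and $\Phi(1)=g$, in the $C^\infty$ topology.

The main theorem of Saldanha and Z\"uhlke in \cite{SZflat}, together with \cite{SZcomp}, computes the analogous spaces for the Euclidean plane. Each is empty, contractible or homotopy equivalent to a sphere. We carry out the computation for $K=\pm1$, for all $\ka_1$, $\ka_2$ and $g$.

Some cases are known. If there is no constraint, the space is homotopy equivalent to the loop space $\Om G$ \cite{Smale}. If $K=-1$ and $(\ka_1,\ka_2)$ is contained in or disjoint from $[-1,1]$, it is empty or contractible \cite{SZhyp}. Passing to parallel curves, which conjugates $g$ by some $e^{t\bk}$, and reflecting if necessary, one reduces every other case to one of the following (\cite[\S1]{SZsph}, \cite[\S1]{SZhyp}):
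\begin{enumerate}
\item[(A)] $K=1$ and $\ka_2=-\ka_1=\cot r$, where $0<r<\frac\pi2$. The number $\rho=\operatorname{arccot}\ka_1-\operatorname{arccot}\ka_2=\pi-2r$ is unchanged by the reduction.
\item[(B)] $K=-1$ and $\ka_2=-\ka_1=\coth r$, where $r>0$.
\item[(C)] $K=-1$ and $(\ka_1,\ka_2)=(\ka_0,+\infty)$, where $-1\le\ka_0<1$.
\end{enumerate}
We then write simply $\sC(g)$.

In cases (A) and (B), put $z=(x_2,x_3)$ and
\[
(X_n,Y_n,P_n,Q_n)=\begin{cases}(x_0,\,-x_3,\,\cs nr,\,\sn nr)&\text{if $n$ is even,}\\ (x_1,\,x_2,\,\sn nr,\,\cs nr)&\text{if $n$ is odd.}\end{cases}
\]
Let $\cE_n$ be the ellipse $\{z: Y_n^2/Q_n^2+Y_{n+1}^2/Q_{n+1}^2<1\}$, taken to be empty if $Q_nQ_{n+1}=0$. In case (A), set $k(n)=\lfloor n\rho/\pi\rfloor$ and
\begin{equation}\label{E:vartheta}
\Theta_n=\frac{n\pi}2-\pi\Big\lceil\frac{k(n)}2\Big\rceil,\qquad
\vartheta_n^{\pm}(z)=\Theta_n-(-1)^{k(n)}\arcsin\frac{\sqrt{Q_n^2-Y_n^2}\mp|Y_{n+1}|\sin r}{\sqrt{1-|z|^2}\,\cos r}.
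\end{equation}
Define intervals $I_k(z)\subset\R$, for $k\ge0$, as follows.
\begin{itemize}
\item The integers $n$ with $2\pi j<n\rho<2\pi(j+1)-\rho$ and $z\in\cE_n$ are consecutive. If they are $l,\dots,m-1$, let $I_{2j}(z)=\big(\vartheta_l^+(z),\vartheta_m^+(z)\big]$.
\item If $n\rho<2\pi j<(n+1)\rho$ and $z\in\cE_n$, let $I_{2j-1}(z)=\big(\vartheta_n^-(z),\vartheta_{n+1}^-(z)\big]$.
\end{itemize}
When no such $n$ exists, the interval is empty.

\begin{mthm}\label{T:A}
In case \textup{(A)}, for every $g\in\Ss^3$,
\[
\sC(g)\simeq\Om\Ss^3\vee\bigvee_{k\ge0}\ \bigvee_{i=1}^{m_k}\Ss^k,
\]
where $m_k$ is the number of $\theta\in I_k(z)$ such that $x_0+x_1\bi=\sqrt{1-|z|^2}\,e^{\theta\bi}$.
\end{mthm}

Each summand $\Ss^0$ stands for one contractible component. For $K=-1$, let $\cO\subset G$ be the component of $\{x_0+x_1>0\}$ which contains the identity.

\begin{mthm}\label{T:B}
In case \textup{(B)}, for $n\ge1$, let $\cR_{n-1}$ consist of all $g\in\cO$ such that $x_0,x_1\ge0$, $z\in\cE_n$ and
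\[
X_{n+1}\cosh r>\sqrt{Q_n^2-Y_n^2}+|Y_{n+1}|\sinh r,\qquad
X_n\cosh r\le\sqrt{Q_{n+1}^2-Y_{n+1}^2}-|Y_n|\sinh r.
\]
Then $\sC(g)\simeq\Ss^k$ if $g\in\cR_k$, and $\sC(g)$ is contractible for all other $g\in G$.
\end{mthm}

Since $\cO$ projects injectively to $UT\Hh^2$, at most one of the spaces with a given final tangent vector fails to be contractible. It was conjectured in \cite{SZhyp} that there are finitely many exceptions, all of them spheres.

\begin{uexm}
Let $g=e^{d\bi/2}$ be the final frame of a hyperbolic geodesic segment of length $d$. Then $\sC(g)\simeq\Ss^{n-1}$ for $d_n<d\le d_{n+1}$, where $\cosh\frac{d_n}2=\frac{\cosh nr}{\cosh r}$ for odd $n$ and $\sinh\frac{d_n}2=\frac{\sinh nr}{\cosh r}$ for even $n$. As $r\to0$, the ratio $d_n/r$ tends to $2\sqrt{n^2-1}$ or $2n$, respectively. These are the Euclidean thresholds of \cite{SZflat}.
\end{uexm}

In case (C), let $A^t=e^{t\bj/2}$ and $B^t=e^{t(\bi+\ka_0\bj)/2}$. If the frames $g$ and $B^s$ are based at the same point of $\Hh^2$ for some $s>0$, call this number $s_g$; otherwise let $s_g=0$. For each $s>s_g$ there is a unique factorization
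\begin{equation}\label{E:BABA}
g=B^sA^{\theta(s)}B^{t(s)}A^{v(s)},\qquad 0<\theta(s)<2\pi,\quad t(s)>0,\quad v(s)\in\R.
\end{equation}

\begin{mthm}\label{T:C}
In case \textup{(C)}, $\sC(g)\simeq\{s>s_g:v(s)>0\}$. This set is a union of at most two intervals.
\end{mthm}

For closed spherical curves, Theorem \ref{T:A} takes a simple form.

\begin{mcor}\label{C:closed}
Let $\rho=\operatorname{arccot}\ka_1-\operatorname{arccot}\ka_2<\pi$ and $n_\nu=\big\lceil\frac{\nu\rho}{\pi-\rho}\big\rceil-1$. On $\Ss^2$,
\[
\sC_{\ka_1}^{\ka_2}(-1)\simeq\Om\Ss^3\vee\Ss^{2n_1}\vee\Ss^{2n_3}\vee\Ss^{2n_5}\vee\cdots,\qquad
\sC_{\ka_1}^{\ka_2}(1)\simeq\Om\Ss^3\vee\Ss^{2n_2}\vee\Ss^{2n_4}\vee\Ss^{2n_6}\vee\cdots.
\]
The homotopy type of the space of all closed curves with curvature in $(\ka_1,\ka_2)$ determines $\rho$.
\end{mcor}

The last assertion was conjectured in \cite{SZsph}, as was the existence of a decomposition into $\Om\Ss^3$ and even-dimensional spheres.

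On any complete surface of constant curvature, the curves joining two given unit vectors form a disjoint union of spaces of curves on the universal cover. (On a nonorientable surface one takes $\ka_1=-\ka_2$.) Combining the theorems with the known cases therefore gives the following.

\begin{mcor}
On a complete surface of constant curvature, each component of the space of curves with prescribed initial and final unit tangents and curvature in $(\ka_1,\ka_2)$ is contractible or homotopy equivalent to
\begin{enumerate}
\item[(a)] a sphere, if the surface is flat or hyperbolic;
\item[(b)] a wedge of $\Om\Ss^3$ and a (possibly empty) family of spheres, if its curvature is positive.\qed
\end{enumerate}
\end{mcor}

These spaces are separable metrizable Fr\'echet manifolds. Hence the weak homotopy type determines the homotopy type \cite{Palais}, and even the homeomorphism type \cite{Henderson}. In the proofs, $\simeq$ and ``equivalence'' refer to weak homotopy equivalence.

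\subsection*{Outline of the proof}
We describe curves by the right side of \eqref{E:frame} and allow the extreme curvatures. The set of all curves then becomes convex. In cases (A) and (B), the endpoint map is singular exactly at the \emph{critical} curves, which are chains of half circles of radius $r$ turning alternately left and right. Their endpoints form \emph{walls} in $G$, and crossing a wall attaches a cell.

On the sphere there are infinitely many walls in a compact group, and the attaching maps must be controlled. To deal with both problems, we filter the space by a concave length $\La$. It is designed so that, on every $\La$-geodesic, a fixed multiple of $\La$ differs from an argument $\theta$ of $x_0+x_1\bi$ by less than $\pi$. The filtration thus has one layer for each determination of $\theta$. In the coordinates $(z,\theta)$ the walls bound a stack of disjoint lenses, and a layer is $\Ss^k$ on the $k$-th lens and contractible elsewhere.

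Very long curves form a copy of $\Om G$. Starting from them, the cells are attached in order of \emph{decreasing} dimension, and this forces the result to be a wedge. Case (C) is different: there the curves are subsolutions of a scalar differential equation, and we take maxima.

\subsection*{Outline of the sections}
The convex model and its deformations are set up in \S\ref{S:controls}, and wall crossing is studied in \S\ref{S:crossing}. The length $\La$ is constructed in \S\ref{S:length}. In \S\ref{S:walls} we locate the walls and compute the layers, and \S\ref{S:long} treats long curves. Theorems \ref{T:A} and \ref{T:B} and Corollary \ref{C:closed} are proved in \S\ref{S:wedge}. Theorem \ref{T:C} is proved in \S\ref{S:overlap}, which depends only on \S\ref{S:controls}.

\subsection*{Related work}
The planar problem goes back to Dubins \cite{Dubins}. The components were classified in \cite{AR} and \cite{SZcomp}, and the homotopy type was found in \cite{SZflat}.

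On $\Ss^2$, Little \cite{Little} counted the components of the space of closed locally convex curves. Saldanha \cite{Saldanha} computed the homotopy type for locally convex curves with arbitrary final frame, which is the case $\rho=\frac\pi2$ of Theorem \ref{T:A}. For other $\rho<\pi$ only partial results seem to have been known. For closed curves, the components were determined in \cite{SZsph}, where all but two are shown to be contractible once the initial frame is fixed. Z\"uhlke \cite{Zuhlke} showed that the inclusion into the space of immersions is not an equivalence when $\rho\le\frac{2\pi}3$. For $r<\frac\pi4$ and suitable final frames, Zhou \cite{Zhou} constructed a spherical class which does not come from $\Om\Ss^3$.

The idea that chains of half circles govern the topology is taken from \cite{SZcomp,SZflat,Zhou}. We also borrow several general tools. Lemma \ref{L:pmp} is an instance of Pontryagin's maximum principle, and the second variation in the switching times is that of Agrachev and Gamkrelidze \cite{AG}. Filtering by a concave length imitates Uhlenbeck's Morse theory of timelike curves \cite{Uhlenbeck}; see \cite{Podobryaev} for such lengths on Lie groups. The layers and their invariance are modeled on the Conley index \cite{Conley}. The shifted grids of \S\ref{S:long} are a device of Kolmogorov and Ostrand \cite{Ostrand}. Lemma \ref{L:max} is a smooth version of the known fact that a topological semilattice has trivial homotopy groups.

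\section{Controls and their deformations}\label{S:controls}

\subsection*{Controls}
Let $\mathfrak g$ be the Lie algebra of $G$, spanned by $\bi,\bj,\bk$. In cases (A) and (B) set
\[
a=\sn r\,\bi+\cs r\,\bj,\qquad b=\sn r\,\bi-\cs r\,\bj,\qquad\text{so that}\qquad a^2=b^2=-1,\quad ab=e^{-2r\bk}.
\]
In case (C) set $a=\frac12\bj$ and $b=\frac12(\bi+\ka_0\bj)$. Let $\mathfrak c$ be the closed convex cone spanned by $a$ and $b$.

\begin{defn}[control, word]
A \emph{control} is a measurable map $w=\alpha a+\beta b\colon[0,1]\to\mathfrak c$ such that $\alpha+\beta$ is a constant, denoted $L(w)$. It is \emph{admissible} if $\alpha$ and $\beta$ are smooth and positive. The convex set of all controls, with the $L^1$ topology, is denoted $\sP$. Given $w$, let $\dot\Phi=\Phi w$, $\Phi(0)=1$, and let $E(w)=\Phi(1)$. A \emph{word} is a control which takes only the values $La$ and $Lb$ and has finitely many switches. We write it as we write its endpoint, for instance $e^{sa}e^{tb}$.
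\end{defn}

Concatenations and subarcs are reparametrized so as to be controls; these operations are continuous. By \eqref{E:frame}, $\sC(g)$ deformation retracts, through reparametrizations, onto the space of admissible controls with endpoint $g$, in the $C^\infty$ topology.

We also use the \emph{weak topology}, given by the norm $\sup_t|\int_0^tw|$. The sets $\{L\le c\}$ are weakly compact, and $L$ and $\Phi$ are weakly continuous. Identify tangent spaces of $G$ with $\mathfrak g$ by right translation. The map $E$ is smooth on $L^1$, with $dE_w(v)=\int_0^1\Phi v\Phi^{-1}dt$. For fixed $v$, the vector $dE_w(v-w)$ is weakly continuous in $w$.

Fix a continuous, concave, positively homogeneous function $\ell$ on $\mathfrak c$ with $\ell(a)=\ell(b)=1$, and let $\La(w)=\int_0^1\ell(w)\,dt$. Then $\La$ is continuous and concave, hence weakly upper semicontinuous. It is additive under concatenation, lies between $L$ and a constant multiple of $L$, and equals $L$ on words. If $K=-1$ we take $\La=L$. For $K=1$ the choice is made in \S\ref{S:length}.

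\begin{defn}[extremal, critical]
A control $w$ is \emph{extremal} if there is a nonzero $p\in\mathfrak g^*$ such that
\begin{equation}\label{E:mult}
p\big(dE_w(v-w)\big)\ge0
\end{equation}
for all $v\in\sP$ with $\La(v)>\La(w)$. If \eqref{E:mult} holds for all $v\in\sP$, then $w$ is \emph{critical} and $p$ is a \emph{critical multiplier}. Let $\sX(g)$ be the space of noncritical controls with endpoint $g$, and let $\sX_c(g)=\{w\in\sX(g):\La(w)>c\}$.
\end{defn}

\begin{lem}\label{L:pmp}
Let $w\ne0$, and write $p_t(v)=p(\Phi(t)v\Phi(t)^{-1})$.
\begin{enumerate}
\item[(a)] If $w$ is extremal, there is $\la\ge0$ such that $p_t\ge\la\ell$ on $\mathfrak c$, with equality at $w(t)$ for almost every $t$. Moreover, $p$ is a critical multiplier if and only if this holds with $\la=0$.
\item[(b)] Every critical control is a word.
\item[(c)] In cases \textup{(A)} and \textup{(B)}, the critical controls are the words
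\begin{equation}\label{E:critical}
e^{sc_0}e^{\frac\pi2c_1}\cdots e^{\frac\pi2c_{n-1}}e^{tc_n}\qquad(n\ge1,\ \ 0\le s,t\le\tfrac\pi2),
\end{equation}
where the $c_i$ are alternately $a$ and $b$. We call $n$ the \emph{order} of such a word.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $\varphi(v)=\int p_t(v)\,dt$. By homogeneity, $\varphi\ge\la\La$ on $\sP$, where $\la=\varphi(w)/\La(w)\ge0$. Let $h(t)$ be the minimum of $p_t-\la\ell$ on the segment $[a,b]$. It follows that $\int h=0$ and that the minimum is attained at $w(t)/L$ almost everywhere. The function $h$ is Lipschitz, and $\dot p_t(v)=p_t([w,v])$. Hence $\dot h=\dot p_t(w/L)=0$ almost everywhere, so $h=0$. Finally, $p$ is a critical multiplier exactly when $\varphi\ge0=\varphi(w)$.

(b): Let $h_a=p_t(a)$, $h_b=p_t(b)$ and $\zeta=p_t([a,b])$. Then $\min(h_a,h_b)=0$ and
\begin{equation}\label{E:switch}
\dot h_a=-\beta\zeta,\qquad \dot h_b=\alpha\zeta,\qquad \dot h_a-\dot h_b=-L\zeta.
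\end{equation}
Since $a,b,[a,b]$ is a basis of $\mathfrak g$, the zeros of $h_a-h_b$ are simple. Where this function is negative we have $w=La$, and where it is positive we have $w=Lb$.

(c): Along an arc $e^{\tau a}$ on which $h_a=0$, the function $h_b$ is a nonzero multiple of some $\sin2(\tau-\tau_0)$. The same holds with $a$ and $b$ exchanged. This gives both implications.
\end{proof}

The critical controls form a weakly closed set. Moreover, a weak limit $w$ of extremals $w_i$ with $\La(w_i)\to c$ is an extremal with $\La(w)=c$. Indeed, $\La(w)\ge c$, and \eqref{E:mult} holds for some $p\neq0$ whenever $\La(v)>c$. If $\La(w)>c$, then $w$ is critical by convexity, and we get the contradiction $\La(w)=L(w)\le c$.

\subsection*{Flows}
Let $c\le c'$ and let $Z\subset\{\La\ge c\}$ be weakly compact. Consider vector fields
\[
V(w)=\sum_{i=1}^mf_i(w)(v_i-w),
\]
where the $v_i$ are admissible and the $f_i\ge0$ are Lipschitz functions of bounded support with $\sum f_i\le1$. Call $V$ \emph{adapted} if $\sum f_i=1$ on a weak neighborhood $N$ of $Z$ and, for some $\eps>0$:
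\begin{itemize}
\item $\La(v_i)>c+\eps$ for all $i$;
\item $\La(v_i)>c'+\eps$ unless $f_i$ vanishes on $\{\La\ge c'-\eps\}$.
\end{itemize}
Since $w+V(w)\in\sP$, the flow exists for all times $s\ge0$. It produces convex combinations of the initial control and the $v_i$, and the weight of the former is $e^{-s}$ as long as the orbit stays in $N$. In particular it preserves noncritical controls. By concavity, $\La$ does not decrease while its value is within $\eps$ of $c$ or $c'$, and inside $N$ it then increases at a rate bounded below.

\begin{lem}\label{L:flow}
Suppose that $Z$ contains no extremal with $\La\in\{c,c'\}$.
\begin{enumerate}
\item[(a)] If $Z$ contains no critical control, there are adapted fields $V_\xi$ with $dE(V_\xi)=(\sum f_i)\,\xi$. They depend continuously on $\xi\in\mathfrak g$, $|\xi|\le\eps$, and have the same $v_i$, $N$ and $\eps$.
\item[(b)] Let $F$ be smooth near $E(Z)$. If $dF_{E(w)}$ is nonzero and is not a critical multiplier of $w$, for every $w\in Z$, there is an adapted field with $d(F\circ E)(V)\le-\eps\sum f_i$.
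\end{enumerate}
\end{lem}

\begin{proof}
Fix $w\in Z$. Let $e=c'$ if $\La(w)\ge c'$, and $e=c$ otherwise. Suppose that $p\ne0$ satisfies \eqref{E:mult} for all admissible $v$ with $\La(v)>e$. Admissible controls are dense, so $w$ is extremal. By hypothesis $\La(w)>e$, and then $p$ is a critical multiplier by convexity.

In case (b), we can therefore choose an admissible $v$ with $\La(v)>e$ and $d(F\circ E)_w(v-w)<0$. In case (a), the vectors $dE_w(v-w)$ for such $v$ form a convex neighborhood of $0$. Choose four of them spanning a tetrahedron with $0$ in its interior, and use the barycentric coordinates of $\xi$ as coefficients. The same choices work on a weak neighborhood of $w$. If $e\neq c'$, we may assume that $\La$ is bounded by a constant less than $c'$ there. Now use a finite partition of unity which is Lipschitz for the weak norm.
\end{proof}

\begin{cor}\label{C:correct}
Let $Z$ be a weakly compact set of noncritical controls. There is a continuous map $\Gamma(w,\xi)$, defined for $w$ in a weak neighborhood of $Z$ and all sufficiently small $\xi\in\mathfrak g$, such that
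\[
\Gamma(w,0)=w,\qquad E(\Gamma(w,\xi))=e^\xi E(w).
\]
It is noncritical, and it is a convex combination, with continuous coefficients, of $w$ and finitely many fixed admissible controls.
\end{cor}

\begin{proof}
Take $c=c'=-1$ and follow $V_{\eps\xi/|\xi|}$ for time $|\xi|/\eps$.
\end{proof}

Correcting line segments with $\Gamma$ shows that the path components of $\sX(g)$ are open.

\begin{cor}\label{C:smooth}
A compact family of noncritical controls can be deformed into admissible controls, keeping the endpoints fixed. Moreover, $\sC(g)\simeq\sX(g)$.
\end{cor}

\begin{proof}
Let $\chi\ge0$ be smooth, with support in $(0,1)$ and integral $1$. For small $\de\ge0$, replace $w$ by
\[
(1-\de)\int_0^1w\big((1-\de)t+\de s\big)\chi(s)\,ds+\tfrac12\de L(w)(a+b),
\]
and restore the endpoint with $\Gamma$. The result is admissible for $\de>0$. The deformation is $C^\infty$-continuous for $\de>0$, and also at $\de=0$ on any $C^\infty$-continuous admissible subfamily. Hence all relative homotopy groups vanish.
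\end{proof}

\section{Crossing a wall}\label{S:crossing}

In \S\S\ref{S:crossing}--\ref{S:wedge} we are in case (A) or (B). Let $\mu=1/\ell(\bi)$. The \emph{cone} of a pair $Y'\subset Y$ means the unreduced mapping cone, pointed at its vertex. It is $Y\sqcup\{*\}$ when $Y'$ is empty.

\subsection*{Layers}
\begin{defn}[layer, regular triple]
For $c\le c'$, the \emph{layer} $M(g,c,c')$ is the cone of $\sX_{c'}(g)\subset\sX_c(g)$. The triple $(g,c,c')$ is \emph{regular} if, among the controls with endpoint $g$, there is no extremal with $\La\in\{c,c'\}$ and no critical control with $c\le\La\le c'$.
\end{defn}

Regularity is an open condition, by the observations after Lemma \ref{L:pmp}. For $U\subset G$ let
\[
M_c^{c'}(U)=\{w\in\sP: E(w)\in U,\ c<\La(w)<c'\}\cup\{*\},
\]
where the basic neighborhoods of $*$ are the sets $\{\La>c'-\de\}\cup\{*\}$. Adapted flows act on these spaces, an orbit being sent to $*$ when $\La$ reaches $c'$.

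\begin{prop}\label{P:constant}
If $(g,c,c')$ is regular, then $M(g,c,c')\simeq M_c^{c'}(U)$ for every sufficiently small coordinate ball $U\ni g$. The pointed weak homotopy type of the layer is locally constant on regular triples.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:flow}\,(a) to $Z=\{E=g,\ \La\ge c,\ L\le c'\}$. By compactness, $N$ contains $\{E\in U,\ \La\ge c-\eps,\ L\le c'+\eps\}$ once $U$ and $\eps$ are small. Let $e\le e'$ be close to $c,c'$, and let $g_1\in U$. Lifting the radial contraction of $U$ to $g_1$ by means of the $V_\xi$, we see that $M_e^{e'}(\{g_1\})$ is a deformation retract of $M_e^{e'}(U)$. Lowering $e$ slightly gives an inclusion of such spaces, and lowering $e'$ gives a collapsing map. Both are homotopy equivalences, with inverse given by the flow of $V_0$ at a large time.

It remains to identify $M_c^{c'}(\{g\})$ with the layer. This is trivial if $c=c'$, so assume that $c<c'-\eps$. The space $\sX_c(g)$ is the union of its open subsets $\{\La<c'\}$ and $\sX_{c'-\eps}(g)$, and the flow of $V_0$ shows that the latter is equivalent to $\sX_{c'}(g)$. To obtain $M_c^{c'}(\{g\})$, one replaces the second open set by $M_{c'-\eps}^{c'}(\{g\})$, which the same flow contracts.
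\end{proof}

\begin{prop}\label{P:limit}
Let $g_t=e^{-t\bi/2}ge^{-t\bi/2}$ or $g_t=ge^{-t\bi}$. If the triples $(g_t,c-t/\mu,c'-t/\mu)$ are regular for $0<t\le t_0$, then their layers are equivalent to $M(g,c,c')$.
\end{prop}

\begin{proof}
For an interval $J$, let $T_J=\{(w,t):t\in J,\ w\in\sX_{c-t/\mu}(g_t)\}$. Adding geodesic arcs at the ends of $w$ is a deformation retraction of $T_{[t,t_0]}$ onto $T_{\{t\}}$, for every $t\ge0$. By Corollary \ref{C:correct}, compact families in $T_{[0,t_0]}$ can be pushed off $t=0$, so $T_{(0,t_0]}\simeq T_{[0,t_0]}$. Thus $\sX_c(g)$ is the homotopy colimit of the $\sX_{c-t/\mu}(g_t)$ as $t\searrow0$, under concatenation. The same holds for $c'$, hence for the layers.

For two nearby positive values of $t$, both layers map by equivalences to one space $M_e^{e'}(U)$, as in the preceding proof. These maps commute with concatenation up to homotopy, since the added arcs can be shrunk. So all the maps in the colimit are equivalences.
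\end{proof}

\subsection*{The attached cell}
Call $n\ge1$ \emph{nondegenerate} unless $K=1$ and $n\rho\in\pi\Z$. Its \emph{index} $k(n)$ is $\lfloor n\rho/\pi\rfloor$ if $K=1$, as before, and $n-1$ if $K=-1$.

\begin{lem}\label{L:index}
Let $w_0$ be the word \eqref{E:critical}, with $n$ nondegenerate and $0<s,t<\frac\pi2$, and let $p$ be a critical multiplier. Regard $E$ as a function of the $n+1$ exponents. Then $dE$ maps the $(s,t)$-plane isomorphically onto $\ker p$. The quadratic form $p\circ d^2E$ on $\ker dE$ is nondegenerate, of index $k(n)$.
\end{lem}

\begin{proof}
Adding $\xi_i$ to the $i$-th exponent gives the endpoint $e^{\xi_0v_0}\cdots e^{\xi_nv_n}E(w_0)$, where $v_i=\Phi c_i\Phi^{-1}\in\ker p$ is evaluated on the $i$-th arc. Put $\la=-\cs2r$. Since $ab+ba=-2\la$,
\[
v_{i+1}=v_iv_{i-1}v_i^{-1}=2\la v_i-v_{i-1}\qquad(0<i<n).
\]
Hence $[v_i,v_j]=u_{j-i}[v_0,v_1]$, where $u_0=0$, $u_1=1$ and $u_{j+1}=2\la u_j-u_{j-1}$. Nondegeneracy means that $u_n\ne0$, which proves the first assertion.

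The kernel of $dE$ is parametrized by $\xi_i=\eta_{i-1}-2\la\eta_i+\eta_{i+1}$, where $\eta_i=0$ unless $0<i<n$. On it we have $\sum_{i<j}u_{j-i}\xi_i=\eta_j$ for each $j$. Also, $p([v_0,v_1])<0$, by \eqref{E:switch} at the first switch. Therefore the second-order term $\frac12\sum_{i<j}\xi_i\xi_j\,p([v_i,v_j])$ is a positive multiple of
\[
\sum_j(\la\eta_j^2-\eta_j\eta_{j+1}).
\]
The eigenvalues of this form are $\la-\cos(i\pi/n)$, $0<i<n$. Finally, $\la=\cos\rho$ if $K=1$, and $\la<-1$ if $K=-1$.
\end{proof}

\begin{prop}\label{P:cross}
Suppose that no extremal with endpoint $g$ has $\La\in\{c,c'\}$, and that exactly one critical control $w_0$ with endpoint $g$ has $c<L<c'$. Assume that $w_0$ is as in Lemma \ref{L:index}. Let $g_\pm=e^{\pm\de\bi}ge^{\pm\de\bi}$, with $\de>0$ small. Then $M(g_+,c,c')$ is equivalent to $M(g_-,c,c')$ with one cell of dimension $k(n)$ attached.
\end{prop}

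\begin{proof}
By compactness, the critical controls with $c\le L\le c'$ which end near $g$ are obtained from $w_0$ by varying $(s,t)$. Their endpoints form a smooth surface, annihilated by their multipliers. The multipliers are positive on the velocity of $\de\mapsto g_+$, since $p_0(\bi),p_1(\bi)>0$. Choose coordinates $y$ centered at $g$ in which the surface is $\{y_3=0\}$ and $g_\pm=(0,0,\pm\de)$. The critical multipliers are then the positive multiples of $dy_3$.

Let $U=\{|y|<2\de\}$, and define $F_\pm$ by $\{F_\pm<\la\}=g_\pm+\la(U-g_\pm)$. The differential $dF_+$ is never a critical multiplier. By Lemma \ref{L:flow}\,(b) and Proposition \ref{P:constant}, $M_c^{c'}(U)\simeq M(g_+,c,c')$. The differential $dF_-$ is a critical multiplier only at $w_0$, where $\phi=F_-\circ E$ equals $\frac13$. For small $\tau>0$, let $M_\pm=M_c^{c'}(\{F_-<\frac13\pm\tau\})$. The same two results give $M_\pm\simeq M(g_\pm,c,c')$. We must compare $M_-$ with $M_+$.

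Divide $[0,1]$ into $n$ intervals $T_i$, each with one switch of $w_0$ in its interior. For $w=\alpha a+\beta b$ near $w_0$, let $\bar w=\bar\alpha a+\bar\beta b$ be the nearby word with one switch $t_i$ in each $T_i$, the same $L$, and the same integrals $\int_{T_i}\alpha$. Let $h_w(t)=dF_-\big(\Phi(t)(a-b)\Phi(t)^{-1}\big)$, with $dF_-$ taken at $E(w)$. The last identity in \eqref{E:switch} holds along any control, so $h_w$ depends continuously on $w$ in the $C^1$ norm. The function $h_{w_0}$ vanishes only at the switches, and simply there. Hence $h_w(t)-h_w(t_i)$ is negative on the part of $T_i$ where $\bar\alpha=L$, and positive on the part where $\bar\alpha=0$. It follows that
\[
d\phi_w(w-\bar w)=\sum_i\int_{T_i}\big(h_w(t)-h_w(t_i)\big)(\alpha-\bar\alpha)\,dt\ge0 .
\]
So $\phi$ does not increase along the segment from $w$ to $\bar w$.

On the $(n+1)$-dimensional manifold of words, $w_0$ is a nondegenerate critical point of $\phi$, of index $k(n)$. Indeed, the Hessian is the sum of a positive multiple of that of $y_3\circ E$ and the pullback of that of $F_-$. The first has the $(s,t)$-plane in its kernel, and is given on $\ker dE$ by Lemma \ref{L:index}. The second has $\ker dE$ in its kernel and is positive definite on that plane.

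Let $N_\eta$ consist of all $w$ such that $\|w-\bar w\|<\eta$ and $\bar w$ lies in the ball of radius $\eta$ of a Morse chart. Let $O_\eta=M_-\cup(N_\eta\cap M_+)$. For $\tau<\eta^2/4$, the retraction $w\mapsto\bar w$ shows that $O_\eta$ is equivalent to $M_-$ with a $k(n)$-cell attached, and that $O_{\eta/2}\subset O_\eta$ is an equivalence.

Weak convergence to a word implies convergence in $L^1$, so $N_{\eta/2}$ contains a weak neighborhood of $w_0$. Lemma \ref{L:flow}\,(b) thus gives a flow which does not increase $\phi$, and which decreases it at a rate at least $\eps$ near the level $\frac13$, outside $N_{\eta/2}$. Choose $T>0$ so that no orbit goes from $N_{\eta/2}$ to the complement of $N_\eta$ within time $T$, and take $2\tau<\eps T$. The time-$T$ map sends $M_+$ into $O_\eta$, and $O_{\eta/2}$ stays in $O_\eta$ meanwhile. In the sequence $O_{\eta/2}\to M_+\to O_\eta\to M_+$, both composites of consecutive maps are then equivalences. Hence $M_+\simeq O_\eta$.
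\end{proof}

\section{The length of extremals}\label{S:length}

\subsection*{The sphere}
Let $K=1$ and identify $\mathfrak g^*$ with $\mathfrak g$. Let $e_\phi=\cos\phi\,\bi+\sin\phi\,\bj$, and write $p=Re_\phi+p_3\bk$ with $R\ge0$. The cone dual to $\mathfrak c$ is $D=\{|\phi|\le r\}$. With $\mu=2r/\pi<1$, define
\[
H(p)=\mu R\cos(\phi/\mu)\quad(p\in D),\qquad \ell(v)=\inf\{\langle p,v\rangle:p\in D,\ H(p)\ge1\}\quad(v\in\mathfrak c).
\]
The function $H$ is concave, since $f(\phi)=\cos(\phi/\mu)$ satisfies $f''+f\le0$, and it vanishes on $\partial D$. The function $\ell$ is concave, homogeneous and upper semicontinuous on a plane sector, hence continuous. We have
\[
\ell(a)=\ell(b)=\inf_{0<x<\pi}\frac{\sin\mu x}{\mu\sin x}=1,\qquad \ell(\bi)=\frac1\mu,
\]
in agreement with our earlier conventions.

\begin{lem}\label{L:winding}
Let $w$ be an extremal with endpoint $x_0+x_1\bi+x_2\bj+x_3\bk$. If $x_0+x_1\bi=0$, then $w$ is critical. Otherwise $x_0+x_1\bi$ has an argument $\theta$ such that $|\theta-\mu\La(w)|\le\frac\pi2+r<\pi$.
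\end{lem}

\begin{proof}
Suppose first that $\la>0$ in Lemma \ref{L:pmp}\,(a). By convex duality, $H(p_t)=\la$ and $w=\ell(w)\nabla H(p_t)$. Use the $\La$-length $\tau$ as parameter, so that
\[
\Phi^{-1}\dot\Phi=\nabla H(p_\tau)=\mu\cos(\phi/\mu)\,e_\phi-\sin(\phi/\mu)\,e_{\phi+\pi/2}.
\]
Normalize $|p|=1$ and write $p_\tau=U\bi U^{-1}$, where $U=e^{\phi\bk/2}e^{-\chi\bj/2}$, $|\phi|<r$ and $|\chi|<\frac\pi2$. Since $\Phi p_\tau\Phi^{-1}$ is constant, $\Phi=U_0e^{\psi\bi}U^{-1}$ with $\psi(0)=0$; the subscript $0$ marks initial values. Then $\Phi^{-1}\dot\Phi=\dot\psi\,p_\tau-\frac12\dot\phi\,\bk+\frac12\dot\chi\,e_{\phi+\pi/2}$. Comparing the two expressions gives
\[
\dot\psi\cos\chi=\mu\cos(\phi/\mu),\qquad\dot\phi=2\dot\psi\sin\chi,\qquad\dot\chi=-2\sin(\phi/\mu).
\]
Therefore $(\phi',\chi,\psi')=(\phi/\mu,\chi,\psi/\mu)$ solves the same system with $\mu=1$. In that case $\nabla H=\bi$, so the corresponding $U'$ satisfies
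\begin{equation}\label{E:model}
e^{\tau\bi}U'=U_0'e^{\psi'\bi}.
\end{equation}

Call $x_0+x_1\bi$ the complex part of a quaternion. The complex part of $U$ has an argument $\omega$ with $\tan\omega=\tan\frac\phi2\tan\frac\chi2$ and $|\omega|\le|\phi|/2$. Define $\omega'$ from $U'$ in the same way. Then $\omega$ and $\mu\omega'$ have the same sign and are at most $r/2$ in absolute value. By \eqref{E:model}, $\tau=\psi'+\omega_0'-\omega'$. Hence $\sig=\psi+\omega_0-\omega$ satisfies $|\sig-\mu\tau|\le r$.

Now $U=(\cos\nu+\mathbf e\sin\nu)e^{\omega\bi}$, where $\mathbf e$ is a unit vector in the span of $\bj,\bk$. Here $0\le\nu<\frac\pi4$, because $\cos2\nu=\langle p_\tau,\bi\rangle>0$. The complex part of $\Phi$ is the sum of $\cos\nu_0\cos\nu\,e^{\sig\bi}$ and a term of the smaller modulus $\sin\nu_0\sin\nu$. So it is nonzero and has an argument within $\frac\pi2$ of $\sig$, as required.

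By \eqref{E:model}, the point $U'\bi U'^{-1}$ rotates about $\bi$ with period $\pi$. Let its orbit tend to the great circle orthogonal to $\bi$. Then $\phi$ tends to $r$ and $-r$ on alternating intervals of length $\frac\pi2$, with any prescribed phase, and $\nabla H$ tends to $b$ and $a$. Thus every word \eqref{E:critical} is a limit of the solutions just studied, and the inequality passes to the limit.
\end{proof}

\subsection*{The hyperbolic plane}
\begin{lem}\label{L:escape}
Let $K=-1$. The distance in $\Hh^2$ between the ends of an extremal $w\ne0$ is positive, and it tends to infinity with $L(w)$.
\end{lem}

\begin{proof}
The curve, its unit tangent and its unit normal are the conjugates $\ga,\mathbf t,\mathbf n$ of $\bj,\bk,\bi$ by $\Phi$. Lemma \ref{L:pmp}\,(a) gives $p(\mathbf n)\sinh r\ge|p(\ga)|\cosh r$. So $p$ is spacelike. After normalization, $p(\ga)=\sinh d$, where $d$ is the signed distance to the geodesic $\{p=0\}$. Since $p(\mathbf n)\le\cosh d$, we get $|d|\le r$, so $p_t$ stays in a fixed compact set.

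The orthogonal projection of $\ga$ onto that geodesic advances with speed $p(\mathbf n)/\cosh^2d\ge0$. This vanishes only where $h_a=h_b=0$, which by \eqref{E:switch} happens at isolated times. The advance is therefore positive along every subarc. By weak compactness it has a positive lower bound on subarcs with $L=1$.
\end{proof}

\section{Incidence data of the walls}\label{S:walls}

\subsection*{Walls and lenses}
If $K=1$, let $\cO=\{(z,\theta):|z|<1,\ \theta\in\R\}$ and
\[
g(z,\theta)=\sqrt{1-|z|^2}\,e^{\theta\bi}+x_2\bj+x_3\bk .
\]
If $K=-1$, the set $\cO\subset G$ was defined in the introduction, and $(z,\theta)$ with $\theta=\log(x_0+x_1)$ identifies it with $\R^3$. In both cases $g(z,\theta+t)=e^{t\bi/2}g(z,\theta)e^{t\bi/2}$. We think of $\theta$ as the vertical coordinate.

The \emph{wall} $W_n\subset\cO$ is the set of endpoints of critical controls of order $n$. For $K=1$ they are lifted to $\cO$ by the condition $|\theta-\mu L|<\pi$ of Lemma \ref{L:winding}.

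The alternating products $aba\cdots$ and $bab\cdots$ with $m$ factors have $(X_m,Y_m)=(P_m,\pm Q_m)$, and their other two coordinates vanish. Put $\sig_-=\cos s\cos t$ and $\sig_+=\sin s\sin t$. Expanding \eqref{E:critical}, we find
\begin{equation}\label{E:wall}
\begin{aligned}
X_n&=P_n\sin(s+t),&\qquad X_{n+1}&=P_{n+1}\sig_++P_{n-1}\sig_-,\\
\pm Y_n&=Q_n\sin(s-t),&\pm Y_{n+1}&=Q_{n+1}\sig_+-Q_{n-1}\sig_-,
\end{aligned}
\end{equation}
with the upper signs if $c_0=a$. For $K=-1$ these points lie in $\cO\cap\{x_0,x_1\ge0\}$. For $K=1$ they can have $|z|=1$ only at $\pm\bj$ and $\pm\bk$.

When $s-t$ is fixed, $(\sig_-,\sig_+)$ runs once over the segment $\sig_-+\sig_+=\cos(s-t)$, $\sig_\pm\ge0$. The part of $W_n$ where $\sig_-=0$ is also the part of $W_{n+1}$ where $\sig_+=0$. We call it the $n$-th \emph{rim}. It lies over $\partial\cE_n$, or over a segment if $\cE_n$ is empty.

Suppose that $K=-1$. Let $W_n^\pm$ be the part of $W_n$ where $\pm(Q_{n+1}\sig_+-Q_{n-1}\sig_-)\ge0$. By \eqref{E:wall} and the addition formulas,
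\begin{equation}\label{E:hypwall}
X_{n+1}\cosh r=\sqrt{Q_n^2-Y_n^2}\pm|Y_{n+1}|\sinh r\qquad\text{on }W_n^\pm .
\end{equation}
Along a vertical line, $x_0$ and $x_1$ increase as long as both are nonnegative. So $W_n^+$ and $W_{n+1}^-$ are graphs over $\overline\cE_n$. The set $\cR_{n-1}$ consists of the points which are above the former and not above the latter.

Suppose now that $K=1$. Let $C_n=\cos\frac{n\rho}2$ and $S_n=\sin\frac{n\rho}2$, so that $P_n=(-1)^{\lfloor n/2\rfloor}C_n$ and $Q_n=(-1)^{\lfloor(n-1)/2\rfloor}S_n$. With $y=S_{n+1}\sig_++S_{n-1}\sig_-$, equation \eqref{E:wall} gives $|Y_{n+1}|=|y|$ and
\begin{equation}\label{E:sphwall}
(x_0+x_1\bi)\,\bi^{-n}=C_n\sin(s+t)+(C_{n+1}\sig_+-C_{n-1}\sig_-)\,\bi .
\end{equation}
If $n$ is degenerate, the endpoint depends on only one of $s\pm t$, so $W_n$ is contained in its rims, hence in $W_{n-1}\cup W_{n+1}$.

Let $n$ be nondegenerate. The real part of \eqref{E:sphwall} does not change sign. At $(s,t)=(\frac\pi2,0)$ we have $\mu L=nr$ and $\theta=\Theta_n$. Therefore
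\begin{equation}\label{E:range}
|\theta-\Theta_n|\le\tfrac\pi2\quad\text{on }W_n,\quad\text{with strict inequality if }x_2x_3\ne0 .
\end{equation}
The imaginary part of \eqref{E:sphwall} equals $(C_1y-S_n\cos(s-t))/S_1$. So the part $W_n^\pm$ of $W_n$ where $\pm S_ny\ge0$ lies in the graph of $\vartheta_n^\pm$. There are three possibilities for the projections.
\begin{itemize}
\item If $S_{n-1}S_n<0$, then $W_n^-$ and $W_n^+$ project onto $\overline\cE_{n-1}$ and $\overline\cE_n$, respectively.
\item If $S_nS_{n+1}<0$, then $W_n^+$ and $W_n^-$ project onto $\overline\cE_{n-1}$ and $\overline\cE_n$, respectively.
\item Otherwise $W_n=W_n^+$ projects onto the closed region between these two ellipses.
\end{itemize}
Points with $|z|=1$ are omitted here. Since $S_{n+1}^2-S_{n-1}^2=\sin\rho\sin n\rho$, we have $\cE_{n-1}\subset\cE_n$ if $k(n)$ is even and $\cE_{n-1}\supset\cE_n$ if $k(n)$ is odd. For degenerate $n$ the two ellipses coincide. This justifies the definition of $I_k(z)$. Set $\cR_k=\{(z,\theta):\theta\in I_k(z)\}$.

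For either value of $K$, we call $\cR_k$ a \emph{lens}. It is defined by two continuous graphs over a closed ellipse, its \emph{floor} and its \emph{roof}. These consist of pieces $W_n^\pm$ joined along rims, and they agree over the boundary of the ellipse. The floor consists of walls of index $k$, and the roof of walls of index $k+1$. Every point of a wall lies on some floor or roof.

\begin{lem}\label{L:order}
The floor of a lens is nowhere above its roof. If $k<k'$, the roof of $\cR_k$ is nowhere above the floor of $\cR_{k'}$, and it is strictly below it where $x_2x_3\ne0$.
\end{lem}

\begin{proof}
By continuity we may assume that $x_2x_3\ne0$. For $n$ and $n+1$ nondegenerate, let
\[
\Xi_n=\frac{Q_n}{P_n}X_n^2-\frac{P_n}{Q_n}Y_n^2,\qquad\Psi_n=(-1)^n(\Xi_{n+1}-\Xi_n),\qquad\la_n=\frac{\sn2nr}{\sn2(n+1)r}.
\]
Substituting \eqref{E:wall}, we obtain
\begin{equation}\label{E:Psi}
\Psi_n=-2\la_n\sig_-^2\sn2r\quad\text{on }W_n,\qquad\Psi_n=2\la_n^{-1}\sig_+^2\sn2r\quad\text{on }W_{n+1}.
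\end{equation}

Let $K=-1$. On a vertical line $x_0^2-x_1^2$ is constant. Since $\coth>1>\tanh$, the function $\Psi_n$ increases with $\theta$ where $x_0,x_1\ge0$. So \eqref{E:Psi} proves the first assertion. By \eqref{E:hypwall}, $W_n^-$ is strictly below $W_n^+$. The ellipses $\cE_n$ increase with $n$, and the second assertion follows.

Let $K=1$. For nondegenerate $n$, let $J_n$ be the closed interval between consecutive multiples of $\frac\pi2$ which contains $nr$. Then $\Theta_n$ is its right endpoint if $k(n)$ is even, and its left endpoint if $k(n)$ is odd. If $J_n=J_{n+1}$, then $\la_n>0$ and $\Psi_n$ increases strictly with $\theta\in J_n$. Indeed, $Q_n/P_n$, $Q_{n+1}/P_{n+1}$ and $\partial_\theta x_1^2=-\partial_\theta x_0^2$ all have the sign of $\sin2nr$ there. Now let $l<m$ be nondegenerate, $(z,\theta)\in W_l$ and $(z,\theta')\in W_m$.

\emph{Claim 1. If $k(l)$ is odd and $k(m)$ is even, then $\theta<\theta'$, unless $m=l+1$ and the two points coincide on the $l$-th rim.}

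Suppose that $\theta'\le\theta$. By \eqref{E:range}, $\theta<\max J_l$ and $\theta'>\min J_m$. So $J_l=J_m$, and this interval $J$ contains $\theta$ and $\theta'$. If $m=l+1$, the claim follows from \eqref{E:Psi}. Otherwise $m-l=k(m)-k(l)\ge3$. Define $\de\in J$ by $\sin^2\de=x_1^2+x_3^2$. It increases with $\theta\in J$, and the distance between the ends of the curve is congruent to $\pm2\de$ modulo $2\pi$. On a critical curve of order $n$, the centers of the arcs follow each other along a great circle in steps of $2r$. The ends of the curve are at distance $r$ from the first and last centers. By the triangle inequality, $|\de-nr|\le r$ at both of our points, with $n=l$ and $n=m$ respectively. Hence $\de\le(l+1)r<(m-1)r\le\de'$, a contradiction.

\emph{Claim 2. If $k(l)=2j$ and $k(m)=2j+1$, then $\theta\le\theta'$.}

Let $n$ be the largest and $n'$ the smallest integer with $n\rho<(2j+1)\pi<n'\rho$. We have $\theta\le\Theta_n$. This follows from \eqref{E:range} if $l<n$, and from the sign of the imaginary part of \eqref{E:sphwall} if $l=n$. Similarly, $\theta'\ge\Theta_{n'}$. If $n'=n+2$, then $\Theta_{n'}=\Theta_n$ and we are done.

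Let $n'=n+1$ and suppose that $\theta'<\theta$. Then both lie in $J_n=J_{n+1}$, and \eqref{E:range} gives $l\ge n-1$ and $m\le n+2$. It suffices to show that $\Psi_n(z,\theta)\le0\le\Psi_n(z,\theta')$. For $l=n$ and for $m=n+1$ this is \eqref{E:Psi}. With $t_i=\tan\frac{i\rho}2$ we have $t_n>0>t_{n+1}$ and
\[
\Psi_n=\big(t_nX_n^2-Y_n^2/t_n\big)+\big(t_{n+1}X_{n+1}^2-Y_{n+1}^2/t_{n+1}\big).
\]
Let $l=n-1$. By \eqref{E:wall}, $|Y_{n+1}|\le|t_{n-1}X_{n+1}|\le|t_{n+1}X_{n+1}|$. Since $\theta\ge\Theta_{n-1}$, equation \eqref{E:sphwall} gives $|X_n|=|C_n|\sig_+-|C_{n-2}|\sig_-$. Therefore $|C_nY_n|-|S_nX_n|\ge\sig_-\sin(n-1)\rho\ge0$. Both brackets are thus nonpositive. For $m=n+2$, the same computation gives $|Y_n|\le|t_nX_n|$ and $|Y_{n+1}|\ge|t_{n+1}X_{n+1}|$, so both are nonnegative. This proves Claim 2.

The first assertion of the lemma follows from Claim 1 for odd lenses and from Claim 2 for even ones. Claim 1 also gives the second assertion when $k$ and $k'$ are even, because its exceptional points do not belong to $W_l^+$. Finally, the ellipse under an odd lens $\cR_{2j-1}$ is contained in those under $\cR_{2j-2}$ and $\cR_{2j}$. Over it, \eqref{E:vartheta} gives $\vartheta_n^+<\vartheta_n^-$ and $\vartheta_{n+1}^-<\vartheta_{n+1}^+$, where $n\rho<2\pi j<(n+1)\rho$. So the odd lens lies strictly between these two even ones.
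\end{proof}

\subsection*{Computation of the layers}
If $K=1$, let $c(\theta)=(\theta-\pi)/\mu$ and
\[
M(z,\theta)=M\big(g(z,\theta),\,c(\theta),\,c(\theta+2\pi)\big).
\]
If $K=-1$, let $M(g)=M(g,-1,c')$, where $c'>0$ exceeds the lengths of all extremals ending near $g$. By Lemmas \ref{L:winding} and \ref{L:escape}, these triples are regular off the walls, and the walls form a locally finite family.

\begin{prop}\label{P:layers}
The layer $M$ is equivalent to $\Ss^k$ on $\cR_k$ and is contractible outside the lenses. If $K=1$ and $|z|=1$, then $M(g,c,c')$ is contractible for all $c\le c'$.
\end{prop}

\begin{proof}
Suppose that no extremal ends at $g$. Then all its layers are contractible, since we may move $c'$ to $c$ using Proposition \ref{P:constant}. This applies to $g=e^{\pi\bj/2}$ if $K=-1$. If $K=1$, it applies to all $g$ with $|z|=1$ other than $\pm\bj,\pm\bk$. These four points are covered by Proposition \ref{P:limit}, with $g_t=ge^{-t\bi}$.

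Consider a point of $\cO$ outside the lenses and the walls. After a small displacement, $x_2x_3\neq0$. Over the ray $\{\la z:\la\ge1\}$, the lenses with their floors and roofs are disjoint compact sets, by Lemma \ref{L:order}. Each is the region between two graphs over an interval $1\le\la\le\la_k$. We can therefore descend from our point, going around each lens in turn, to a point below all of them. The points below all lenses form a connected set. If $K=1$, it includes points with $\theta<-\pi$, where $c(\theta+2\pi)<0$ and $M$ is contractible. If $K=-1$, the union of the lenses and walls is closed in $G$ and contained in $\cO$. Its complement in $G$ is thus connected, and contains $e^{\pi\bj/2}$. In both cases $M$ is contractible outside the lenses and walls.

Next take an interior point of $\cR_k$. We may assume that $z$ avoids the axes and the boundaries of the ellipses. By \eqref{E:wall} and Lemma \ref{L:order}, the point of the floor below it comes from exactly one critical control. This has index $k$ and $0<s,t<\frac\pi2$. Just under the floor $M$ is contractible. By Propositions \ref{P:cross} and \ref{P:constant}, $M\simeq\Ss^k$ at our point.

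Finally, let $(z,\theta)$ lie on a wall. By Proposition \ref{P:limit}, its layer is that of $(z,\theta-t)$ for small $t>0$. The latter point is off the walls, and it lies in $\cR_k$ exactly when $(z,\theta)$ does.
\end{proof}

\section{Long curves}\label{S:long}

Let $\Om_g\simeq\Om G$ be the space of all paths in $G$ from $1$ to $g$. We now study the map $\sX_c(g)\to\Om_g$, $w\mapsto\Phi$, as $c\to\infty$.

\begin{lem}\label{L:fat}
There is $L_1>0$ with the following property. For every $L_2>L_1$ there is a weakly compact set $Z$ of noncritical controls with $L>L_2$, such that each noncritical $w$ with $L(w)=L_1$ can be joined to a point of $Z$ within $\sX(E(w))$.
\end{lem}

\begin{proof}
Only the lens $\cR_0$ gives disconnected layers, and it is bounded. By Proposition \ref{P:layers}, together with Lemma \ref{L:escape} and Proposition \ref{P:constant} if $K=-1$, there is $L_1$ such that each $g$ admits some $c<L_1$ and arbitrarily large $c'$ with $M(g,c,c')$ connected. So every noncritical $w$ with $L(w)=L_1$ can be joined within $\sX(E(w))$ to arbitrarily long controls. Along the way $L$ takes every value greater than $L_1$.

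For each $g$ there is a number $l>L_2$ which is not the length of a critical control ending at $g$. Indeed, if $P_n\ne0$, the first equation in \eqref{E:wall} allows at most two lengths of order $n$. If $P_n=0$, then $K=1$ and $n\rho\in\pi+2\pi\Z$. Two such integers $n$ differ by at least $3$, so there are gaps between the corresponding ranges $|L-\frac{n\pi}2|\le\frac\pi2$.

The same $l$ works on a compact neighborhood of $g$. Cover $E(\{L\le L_1\})$ by finitely many such neighborhoods $U_i$, with numbers $l_i$, and let $Z=\bigcup_i\{E\in U_i,\ L=l_i\}$.
\end{proof}

\begin{lem}\label{L:lift}
Let $c\ge0$ and $L_2=(d+1)L_1+c$, where $d\ge1$. Let $f\colon[0,1]^d\to\sP$ be a family of noncritical controls with $L>L_2$, and let $h_t$ be a homotopy of $h_0=E\circ f$. Then there is a homotopy $f_t$ of $f$, through noncritical controls with $L>c$, such that $E\circ f_1=h_1$. Moreover, $E(f_t(y))$ is independent of $t$ whenever $h_t(y)$ is.
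\end{lem}

\begin{proof}
Let $Z$ be as in Lemma \ref{L:fat}. Let $\Gamma$ be given by Corollary \ref{C:correct} on a neighborhood $N$ of $Z$, with its domain so small that $L\circ\Gamma>L_2$. It suffices to treat $h_1=e^\xi h_0$, where $\xi\colon[0,1]^d\to\mathfrak g$ is smaller than a constant independent of $f$, provided that we finish with $L>L_2$. The general case then follows by subdividing the homotopy.

Make the family admissible using Corollary \ref{C:smooth}. Cut each $f(y)$ into pieces $w_0(y),\dots,w_d(y)$ with $L=L_1$, followed by a tail with $L>c$. The tail will not be changed. Given $i$ and $y_0$, choose a path from $w_i(y_0)$ to $Z$ with fixed endpoint. For $y$ near $y_0$, precede it by the segment from $w_i(y)$ to $w_i(y_0)$, and correct the endpoints by Corollary \ref{C:correct}. This deforms $w_i(y)$ into $N$ with fixed endpoint, continuously in $y$.

Take a cubical grid of mesh $\de$, so fine that such deformations exist on every cube of that size. For $i=0,\dots,d$, translate the grid by $\frac{i\de}{d+1}(1,\dots,1)$. Let $\chi_i\colon[0,1]^d\to[0,1]$ vanish near the hyperplanes of the $i$-th grid and equal $1$ at distance at least $\frac{\de}{4(d+1)}$ from them. Each of the $d$ coordinates of a point is that close to the hyperplanes of at most one grid. Hence the interiors of the sets $\{\chi_i=1\}$ cover $[0,1]^d$. On each cube of the $i$-th grid, run the deformation of $w_i(y)$ up to time $\chi_i(y)$. Afterwards $w_i(y)\in N$ wherever $\chi_i(y)=1$.

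Let $(\psi_i)$ be a partition of unity subordinate to this cover, and let $g_i=E(w_0)\cdots E(w_{i-1})$. The $g_i$ lie in a compact set independent of $f$. Replace $w_i$ by $\Gamma(w_i,t\psi_i\,g_i^{-1}\xi g_i)$, for $0\le t\le1$. This multiplies the total endpoint on the left by $\prod_ie^{t\psi_i\xi}=e^{t\xi}$. At the end, at least one piece has $L>L_2$.
\end{proof}

\begin{prop}\label{P:long}
Let $g\in G$, $i\ge0$ and $c\in\R$.
\begin{enumerate}
\item[(a)] For large $c'$, a map $\Ss^i\to\sX_{c'}(g)$ which is nullhomotopic in $\Om_g$ is nullhomotopic in $\sX_c(g)$.
\item[(b)] Every map $\Ss^i\to\Om_g$ factors through $\sX_c(g)$ up to homotopy.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $c\ge0$ and let $d=i+1$. The noncritical controls with $L>L_2$ form a set which is star-shaped about any of its admissible elements. It contains $\sX_{c'}(g)$ for large $c'$. For (a), extend the given map to a family $f$ in this set, defined on $[0,1]^d$. By hypothesis, $E\circ f$ is homotopic to the constant $g$ relative to the boundary. Now apply Lemma \ref{L:lift}. For (b), represent the class by a map $h_1\colon[0,1]^d\to G$ sending the boundary to $g$. Apply Lemma \ref{L:lift} to a constant family $f$ and a homotopy from $E\circ f$ to $h_1$, and restrict $f_1$ to the boundary.
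\end{proof}

\section{Homotopy equivalence of $\sC(g)$ and a wedge}\label{S:wedge}

The layers of dimensions $0$ and $1$ need separate treatment, because of the fundamental group.

\begin{lem}\label{L:graph}
Let $K=1$ and $(z,\theta)\in\cR_0\cup\cR_1$. Then $M\big(g(z,\theta),-1,c(\theta+2\pi)\big)$ is equivalent to a graph.
\end{lem}

\begin{proof}
By Propositions \ref{P:limit} and \ref{P:constant}, we may assume that the point is interior to the lens and that $z$ is generic. Let $\theta'$ increase to $\theta$ from a value where $c(\theta'+2\pi)=-1$ and the layer is contractible. The triple fails to be regular only when $(z,\theta'-2\pi i)$ lies on a wall for some $i\ge0$. By Lemma \ref{L:order}, all these walls have index $0$ or $1$. So the lemma follows from Proposition \ref{P:cross}, provided that they are crossed one at a time.

This holds for generic $z$, because these walls meet transversally in $G$ at their interior points. Otherwise two different critical controls of index at most $1$ would have the same endpoint and the same multiplier. By the proof of Lemma \ref{L:pmp}, one would be obtained from the other by appending a closed critical control along which $p_t$ completes $h\ge1$ periods. Its endpoint is conjugate to $(ab)^h=e^{-2hr\bk}$, so $h\rho\in\pi\Z$. The two orders would differ by $2h$, and the two indices by $2h\rho/\pi\ge2$, a contradiction.
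\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
By Corollary \ref{C:smooth}, we may work with $\sX(g)$. Choose levels $c_0<c_1<\cdots$, with $c_0<0$ and $c_j\to\infty$, as follows. If $K=1$ and $|z|<1$, let $c_j=c(\theta+2\pi j)$, where $\theta<-\pi$ is an argument of $x_0+x_1\bi$. If $K=1$ and $|z|=1$, any levels will do. If $K=-1$, let $c_1>0$ exceed the lengths of all extremals ending near $g$.

Write $\sX^j=\sX_{c_j}(g)$ and $M_j=M(g,c_j,c_{j+1})$. By Proposition \ref{P:layers}, each $M_j$ is contractible or equivalent to a sphere $\Ss^{k_j}$. The dimensions $k_j$ are nondecreasing by Lemma \ref{L:order}, and each occurs finitely often because the lenses are bounded. Let $j_0$ be the least index such that $M_j$ is simply connected for all $j\ge j_0$.

\emph{Step 1: the loop space.} Let $j\ge j_0$. For $j'>j$, the cone of $\sX^{j'}\subset\sX^j$ is simply connected, since it is built from $M_j,\dots,M_{j'-1}$ by cofiber sequences. The space $\Om_g$ is simply connected as well. By Proposition \ref{P:long}, for large $j'$ the space $\sX^{j'}$ is nonempty, and all maps of $\Ss^0$ or $\Ss^1$ into it are nullhomotopic in $\sX^j$. By van Kampen's theorem, $\sX^j$ is simply connected.

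By the Hurewicz theorem, $\sX^{j+1}\subset\sX^j$ is an equivalence if $M_j$ is contractible, and is $(k_j-1)$-connected otherwise. So each group $\pi_i(\sX^j)$ stabilizes as $j\to\infty$. By Proposition \ref{P:long}, its stable value maps isomorphically onto $\pi_i(\Om_g)$. The homotopy inverse limit of the $\sX^j$ therefore maps to $\Om_g$ by an equivalence. This gives maps $\iota_j\colon\Om_g\to\sX^j$ which, up to homotopy, are compatible and are sections of $\sX^j\to\Om_g$. Their connectivity tends to infinity.

If $K=-1$, then $\Om_g$ and all $M_j$ with $j\ge1$ are contractible. Hence $\sX^1$ is contractible and $\sX(g)\simeq M_0=M(g)$. This proves Theorem \ref{T:B}. From now on $K=1$.

\emph{Step 2: spheres of dimension at least $2$.} Let $j\ge j_0$ and $M_j\simeq\Ss^k$. All later spheres have dimension at least $k$, so $\iota_{j+1}$ is surjective on $\pi_{k-1}$. As it is a section, $\pi_{k-1}(\sX^{j+1})$ injects into $\pi_{k-1}(\Om_g)$, and hence into $\pi_{k-1}(\sX^j)$. A generator of $\pi_k(\sX^j,\sX^{j+1})\cong\Z$ is thus represented by a map $\Ss^k\to\sX^j$. The resulting map $\sX^{j+1}\vee\Ss^k\to\sX^j$ is a homology isomorphism of simply connected spaces, hence an equivalence. Combining these maps with $\iota_{j_0}$, we obtain
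\[
\Om\Ss^3\vee\bigvee_{j\ge j_0}M_j\simeq\sX^{j_0}.
\]

\emph{Step 3: points and circles.} If $j_0=0$ we are done. Otherwise the cone $N$ of $\sX^{j_0}\subset\sX(g)$ is equivalent to a graph, by Lemma \ref{L:graph}. Since the $k_j$ are nondecreasing, the connecting homomorphisms of the filtration vanish, and $\tilde H_*(N)\cong\bigoplus_{j<j_0}\tilde H_*(M_j)$. Let $j_1\le j_0$ be the least index such that $M_j$ is connected for all $j\ge j_1$. Then $\sX^{j_1}$ is connected, and $H_1(\sX^{j_1},\sX^{j_0})$ maps onto $H_1(N)$. So all the cycles of $N$ lie in the component of the base point, and $N\simeq\bigvee_{j<j_0}M_j$.

The components of $\sX(g)$ which miss $\sX^{j_0}$ are components of $N$, so they are contractible. Let $Y$ be the remaining component. Since $\sX^{j_0}$ is simply connected, $\pi_1(Y)\cong\pi_1(N)$ is free. Represent a basis by a map from a wedge of circles $W$. Then $\sX^{j_0}\vee W\to Y$ is an isomorphism on $\pi_1$. It is also an isomorphism on homology with any local coefficients, because $H_*(Y,\sX^{j_0})\cong H_*(W,*)$ by excision. So it is an equivalence.

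Altogether $\sX(g)\simeq\Om\Ss^3\vee\bigvee_{j\ge0}M_j$. By Proposition \ref{P:layers}, this is Theorem \ref{T:A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:closed}]
The reduction to case (A) fixes $\pm1$. For $g=(-1)^\nu$ we have $z=0$ and $\theta=\nu\pi$. The endpoints of $I_{2j}(0)$ correspond to $l=\lfloor2\pi j/\rho\rfloor+1$ and $m=\lceil2\pi(j+1)/\rho\rceil-1$. By \eqref{E:vartheta},
\[
\Theta_l-\tfrac\pi2\le\vartheta_l^+(0)<\Theta_l=\tfrac{l\pi}2-\pi j,\qquad
\tfrac{m\pi}2-\pi(j+1)=\Theta_m<\vartheta_m^+(0)\le\Theta_m+\tfrac\pi2 .
\]
The last inequality is an equality exactly when $(m+1)\rho=2\pi(j+1)$. Hence $\nu\pi\in I_{2j}(0)$ if and only if $j(\pi-\rho)<\nu\rho\le(j+1)(\pi-\rho)$, that is, $\nu\ge1$ and $j=n_\nu$. By Lemma \ref{L:order}, no odd interval contains a multiple of $\pi$. This proves the two formulas.

The space of all closed curves is equivalent to $\mathbf{SO}_3\times(\sC(1)\sqcup\sC(-1))$; see \cite[\S1]{SZsph}. Its Betti numbers thus determine the number of spheres of dimension less than $2j$, for every $j$. This number is $\lfloor j(\pi-\rho)/\rho\rfloor$, also when $\rho=\pi$, and its growth determines $\rho$.
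\end{proof}

\section{Intervals which overlap $[-1,1]$}\label{S:overlap}

We turn to case (C). A complete oriented curve of constant curvature $\ka_0$ in $\Hh^2$ will be called a \emph{rail}. Right multiplication by $B^t$ moves a frame along its rail, and right multiplication by $A^t$ rotates it through the angle $t$. Let $q(s)$ be the base point of $B^s$; we call $q$ the initial rail.

The distance from a point of a rail increases to infinity as one moves along the rail. Hence the rails leaving any point form a system of polar coordinates, which gives \eqref{E:BABA}. It also follows that a word $B^sA^\theta B^tA^v$ with positive exponents is noncritical. Indeed, a critical multiplier annihilates the derivatives of the endpoint with respect to the positive exponents, and here these span $\mathfrak g$. For the same reason, $B^sA^\theta B^t$ with positive exponents is noncritical if $\sin\theta\ne0$. A word containing $A^v$ with $v>\pi$ is noncritical by the proof of Lemma \ref{L:pmp}\,(c).

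\subsection*{Curves as subsolutions}
The quotient $G/\{B^t\}$ is a plane, with coordinates $(x,y)$ chosen as follows. The coordinate $x$ is the forward ideal point of the rail, lifted to $\R$. The coordinate $y$ parametrizes the rails with a given forward ideal point; in the half-plane model with that point at $\infty$, these are parallel lines.

Regard $a,b$ as left-invariant vector fields. Then $a(x)>0$ and $b(x)=b(y)=0$. Since $a,b,[a,b]$ are independent, the slope $y'=a(y)/a(x)$ satisfies $b(y')\ne0$. Choose the sign of $y$ so that $b(y')>0$. Then $(x,y,y')$ identifies $G$ with an open subset of $\R^3$ which meets each line parallel to the $y'$-axis in an interval.

The orbits of $a$, that is, the pencils of rails through the points of $\Hh^2$, are the solutions of an equation $y''=F(x,y,y')$. Admissible controls with endpoint $g$ correspond to smooth functions $y$ on a fixed interval $J$, with prescribed $1$-jets at its ends, such that
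\begin{equation}\label{E:sub}
y''>F(x,y,y').
\end{equation}

\begin{lem}\label{L:max}
Every component of $\sC(g)$ is contractible.
\end{lem}

\begin{proof}
Let $y_u$, $u\in\Ss^n$, $n\ge1$, be a continuous family satisfying \eqref{E:sub}. For $0\le R\le\pi$, let $m_{u,R}$ be the normalized volume on the ball of radius $R$ about $u$, or the Dirac mass at $u$ if $R=0$. For $\eta>0$ put
\[
Y=Y_{u,R}=\eta\log\int e^{y_{u'}/\eta}\,dm_{u,R}(u').
\]
This function has the prescribed jets at the ends of $J$. It equals $y_u$ for $R=0$ and does not depend on $u$ for $R=\pi$. It remains to verify \eqref{E:sub} for small $\eta$.

For fixed $x$, let $\mathbb E$ denote the mean with respect to the probability measure $e^{(y_{u'}-Y)/\eta}\,dm_{u,R}$, and let $\sig^2$ be the variance of $y'$. Then
\[
Y'=\mathbb Ey',\qquad Y''=\mathbb Ey''+\sig^2/\eta .
\]
Given $\de>0$, consider the points of the ball where $y_{u'}(x)$ is within $\de$ of its maximum over the ball. By uniform continuity, their $m_{u,R}$-measure has a positive lower bound independent of $x,u,R$. It follows that $\mathbb E|y-Y|\to0$ uniformly as $\eta\to0$. Since the domain of $F$ is convex in the $y'$-direction, $(x,Y,Y')$ stays in a fixed compact subset of it for small $\eta$. There $F$ has a Lipschitz constant $C$. If $\eps>0$ is a lower bound for $y_u''-F(x,y_u,y_u')$, then
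\[
Y''-F(x,Y,Y')\ge\eps-C\,\mathbb E|y-Y|-C\sig+\sig^2/\eta\ge\eps-C\,\mathbb E|y-Y|-C^2\eta/4,
\]
which is positive for small $\eta$.
\end{proof}

\subsection*{The components}
Let $\Sigma_g=\{s>s_g:v(s)>0\}$. The factorization \eqref{E:BABA} defines a continuous map $\Sigma_g\to\sX(g)$. Let $f(t)$ be the $\bk$-component of $B^t\bj B^{-t}$. It equals $\sinh(\omega t)/\omega$, where $\omega=\sqrt{1-\ka_0^2}$, or $t$ if $\omega=0$. So $f(t)>0$ for $t>0$.

\begin{lem}\label{L:onto}
The map $\Sigma_g\to\sX(g)$ is surjective on path components.
\end{lem}

\begin{proof}
By Corollaries \ref{C:correct} and \ref{C:smooth}, each component contains a control made of three parts: a short word $B^sA^\theta B^tA^v$ with positive exponents, an admissible curve $\ga$, and a short rotation $A^\eps$. After a small perturbation, $\ga$ is transverse to the initial rail and avoids $q(s)$.

We absorb $\ga$ into the word. To do so, keep $s$ fixed and vary $\theta,t,v$ so that the endpoint of the word follows the frame of $\ga$, and discard the part of $\ga$ already covered. If $\alpha a+\beta b$ is the control of $\ga$, then
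\[
\dot\theta\,B^{-t}aB^t+\dot t\,b+\dot v\,a=A^v(\alpha a+\beta b)A^{-v}.
\]
The $\bk$-components give $\dot\theta=\beta\sin v/f(t)$. At $v=0$ we get $\dot v=\alpha>0$, so $v$ remains positive. So does $t$, because $\ga$ avoids $q(s)$.

Suppose that $\theta$ reaches $0$. Then $\ga$ is crossing the initial rail, and $\sin v<0$ by transversality. The word has become $B^{s_1}A^v$ with $v>\pi$. This is noncritical. It is also the limit, as $s'\searrow s_1$, of words $B^{s'}A^{\theta'}B^{t'}A^{v'}$ with the same endpoint, where $(\theta',t',v')\to(\pi,0,v-\pi)$. Replace it by one of these, with $q(s')\notin\ga$, and continue. This happens only finitely many times.

After absorbing $A^\eps$ too, we have a word $B^sA^\theta B^tA^v=g$ with positive exponents. If $\theta\ge2\pi$, slide full turns $A^{2\pi}$, which are central in $G$, along $B^t$ to the end of the word. If this leaves $\theta=0$, make the replacement above once more. Now $0<\theta<2\pi$, which implies $s>s_g$. So the word lies in the image of $\Sigma_g$.
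\end{proof}

\begin{lem}\label{L:into}
The set $\Sigma_g$ has at most two components, and $\Sigma_g\to\sX(g)$ is injective on path components.
\end{lem}

\begin{proof}
Differentiating \eqref{E:BABA} and taking $\bk$-components as before, we find
\[
v'(s)=-\sin\theta(s)/f(t(s)).
\]
If $v(s)=v_0$, then $q(s)$ lies on the rail of $gA^{-v_0}$. Two rails with different images meet at most twice. If this rail has the same image as $q$, then $\ka_0=0$, $\theta\equiv\pi$ and $v$ is constant. So $v$ is constant or takes each value at most twice. This proves the first assertion.

Suppose that $\Sigma_g$ has two components which are joined by a path in $\sX(g)$. By Corollary \ref{C:correct}, the same is true for $gA^{-\eps}$ when $\eps>0$ is small. We may thus assume that $0$ is a regular value of $v$. The gap between the components is then an interval $[s_1,s_2]$ with $s_1<s_2$ and $\theta(s_1)<\pi<\theta(s_2)$. The words $w_i=B^{s_i}A^{\theta(s_i)}B^{t(s_i)}$ are noncritical, so they lie in the same component of $\sX(g)$. In the $(x,y)$-plane they trace the graphs of the solutions $y_i$ on $J$ given by the pencils through $q(s_i)$. At the left end of $J$ we have $y_2=y_1$ and $y_2'>y_1'$. Hence $y_2>y_1$ somewhere.

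Since $\theta(s_1)<\pi$, some tangent vector at $q(s_1)$ is transverse to all rails of this pencil with $x\in J$. Moving the center of the pencil along this vector or its opposite gives solutions $y^\la$ on $J$, for $0\le\la\le1$, which increase strictly with $\la$ and have $y^0=y_1$.

Let $y$ correspond to an admissible control with endpoint $g$. For $\la>0$, it cannot touch $y^\la$ from below. At an interior point this would contradict \eqref{E:sub}, and at the ends of $J$ we have $y=y_1$. Decreasing $\la$, we conclude that $y\le y^1$ implies $y\le y_1$. So the condition $y\le y_1$ is both open and closed in $\sC(g)$. It holds for admissible controls near $w_1$ and fails for those near $w_2$. This contradicts Corollary \ref{C:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
By Lemmas \ref{L:onto} and \ref{L:into}, the map $\Sigma_g\to\sX(g)\simeq\sC(g)$ is bijective on components. The components of $\Sigma_g$ are intervals, and those of $\sC(g)$ are contractible by Lemma \ref{L:max}.
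\end{proof}

\end{document}
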